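\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\maxplus}{\R_{\max}}
\newcommand{\sG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Circuits, pointwise maxima, and the tropical Farkas lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical Farkas lemma of Allamigeon, Gaubert and Katz states that an implication between max-plus linear inequalities is valid exactly when a strategy of a mean payoff game certifies it. We give a short proof which uses no outside result. If no strategy is a certificate, then each strategy yields a vector supported on a single circuit, and shifts and pointwise maxima of these vectors produce a counterexample. The same argument gives the dual certificate, and a version of the lemma without its nondegeneracy assumption.
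\end{abstract}

\maketitle

\section{Introduction}

Over the reals, every homogeneous linear consequence of finitely many homogeneous linear inequalities is a nonnegative combination of them. Gaubert and Katz~\cite{GK09} noticed that this fails in max-plus, or tropical, algebra. Allamigeon, Gaubert and Katz~\cite[Theorem~18]{AGK11} found the right substitute. They attach a two-player game to the implication
\begin{equation}\label{e-impl}
Ax\leq Bx\implies cx\leq dx \enspace ,
\end{equation}
and prove that it is valid if, and only if, the minimizing player has a strategy whose circuits satisfy a sign condition. Certificates of this kind were then used in tropical linear-fractional programming~\cite{GKS12}.

Although the statement is combinatorial, its original proof belongs to non-linear spectral theory. The strict inequality $dx<cx$ is replaced by $\lambda+dx\leq cx$, and the value of the resulting game is studied for small $\lambda>0$. This requires the correspondence between tropical polyhedra and games of Akian, Gaubert and Guterman~\cite{AGG12}, Kohlberg's theorem~\cite{Koh80}, a Collatz-Wielandt formula, and the max-plus spectral theorem. A remark in~\cite[Section~4]{AGK11} suggests looking for a more combinatorial argument.

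Several later works treat strict inequalities. Allamigeon, Fahrenberg, Gaubert, Katz and Legay~\cite{AFGKL14} simplify the reduction of implications to games by means of a semiring of germs, still building on~\cite{AGG12}. The duality theorems of Grigoriev and Podolskii~\cite{GP18} and of Bodirsky and Mamino~\cite{BM18} are also derived from the theory of games. One could base such arguments on a combinatorial proof of positional determinacy~\cite{EM79,BSV04}, but one must then prove determinacy and also convert a winning strategy of the maximizing player into a vector. Loho~\cite{Loh20} reaches a duality theorem for feasibility by another route, through pivoting in triangulations of products of simplices.

In this paper, we prove the tropical Farkas lemma (Theorem~\ref{theo-farkas} below) from the definitions, under the hypotheses of~\cite{AGK11}. We split the negation of~\eqref{e-impl} into one inequality for each move of the minimizing player (Lemma~\ref{lem-arcs}). If this system has only the trivial solution, one move per variable is enough to force this (Lemma~\ref{lem-select}). Finally, a system with one move per variable has a non-trivial solution exactly when it has one supported on a circuit (Lemma~\ref{lem-circuit}). No value of a game, fixed point, limit or perturbation parameter appears.

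The idea of Lemma~\ref{lem-select} is to shift solutions until they agree in one variable and then to take their maximum. It should be credited to Bezem, Nieuwenhuis and Rodr\'iguez-Carbonell~\cite{BNR08}, whose work is the closest to ours. As we recall their argument, they use this idea to obtain unsatisfiability certificates for the max-atom problem, in which inequalities are non-strict and variables are finite. Removing the choices of a player one node at a time is also familiar in game theory, see~\cite{GZ05}. Our contribution is to make this idea give the whole Farkas lemma, by using the value $-\infty$ in two ways. First, a strict upper bound on a variable is regarded as satisfied when the variable is $-\infty$, so that strict and non-strict inequalities are handled together. Second, all variables outside one circuit are set to $-\infty$, so that the one-player case needs neither eigenvectors nor optimal paths.

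The proof is complete at the end of Section~\ref{sec-farkas}. Section~\ref{sec-compl} contains complements.

\section{Inequalities attached to the arcs of a game}\label{sec-arcs}

Let $\maxplus:=\R\cup\{-\infty\}$ and $[n]:=\{1,\dots,n\}$. Products of matrices and vectors are tropical, so that $cx=\max_{k}(c_k+x_k)$ and $(Ax)_i=\max_k(A_{ik}+x_k)$, whereas the signs $+$ and $-$ keep their usual meaning. A vector is \emph{trivial} if all its entries are $-\infty$.

We fix $A,B\in\maxplus^{p\times n}$ and row vectors $c,d\in\maxplus^n$. A \emph{counterexample} is a vector $x\in\maxplus^n$ such that $Ax\leq Bx$ and $dx<cx$, and implication~\eqref{e-impl} \emph{holds} if there is none. We append $d$ to $A$ and $c$ to $B$, by setting
\[
a_{ij}:=A_{ij},\quad b_{ij}:=B_{ij}\quad (i\in[p]),\qquad
a_{p+1,j}:=d_j,\quad b_{p+1,j}:=c_j \enspace ,
\]
and we write $b_ix:=\max_k(b_{ik}+x_k)$ for $i\in[p+1]$.

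The game of~\cite{AGK11} is played on a bipartite digraph $\sG$, denoted there by $\sG_0$, with \emph{column nodes} $j\in[n]$ and \emph{row nodes} $i\in[p+1]$. Each finite $a_{ij}$ gives an arc $j\to i$ of weight $-a_{ij}$, which is a move of Player Min. Each finite $b_{ik}$ gives an arc $i\to k$ of weight $b_{ik}$, which is a move of Player Max. The standing hypotheses of~\cite{AGK11} are the following.

\begin{assumption}\label{ass-moves}
At least one arc leaves each node of $\sG$.
\end{assumption}

\begin{assumption}\label{ass-nondeg}
No non-trivial vector $x$ satisfies both $Ax\leq Bx$ and $cx=dx=-\infty$.
\end{assumption}

Let $E$ be the set of arcs leaving column nodes. A \emph{strategy} $\sigma$ for Player Min picks one arc $j\to\sigma(j)$ at each column node $j$. We denote by $E^\sigma$ the set of these $n$ arcs, and by $\sG^\sigma$ the digraph obtained from $\sG$ by deleting $E\setminus E^\sigma$. Strategies $\pi$ for Player Max, and the digraphs $\sG^\pi$, are defined likewise at the row nodes.

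The weight of a circuit is the sum of the weights of its arcs. We call a circuit \emph{favorable} (to Player Max) if its weight is positive, or if its weight is zero and it avoids row node $p+1$. Circuits are taken to be elementary. Allowing all closed walks would change none of the statements below: a closed walk decomposes into circuits, and it is favorable if all of them are, and not favorable if none of them is.

\begin{definition}
A vector $x\in\maxplus^n$ \emph{satisfies} the arc $j\to i$ of $E$ if $x_j=-\infty$, or if
\begin{equation}\label{e-arc}
a_{ij}+x_j\leq b_ix \enspace ,\qquad\text{with strict inequality when } i=p+1 \enspace .
\end{equation}
A \emph{solution} of $F\subseteq E$ is a vector satisfying all the arcs of $F$. The set $F$ is \emph{feasible} if it has a non-trivial solution.
\end{definition}

Adding the same real number to all the entries of a vector does not change the arcs that it satisfies. Moreover, since $b_ix$ is non-decreasing in $x$,
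\begin{equation}\label{e-mono}
\text{if $y$ satisfies an arc leaving $k$, $z\geq y$ and $z_k=y_k$, then $z$ satisfies this arc.}
\end{equation}

\begin{lemma}\label{lem-arcs}
The counterexamples are precisely the non-trivial solutions of $E$.
\end{lemma}

\begin{proof}
A vector $x$ satisfies the arcs entering row nodes $1,\dots,p$ if, and only if, $Ax\leq Bx$. It satisfies the arcs entering row node $p+1$ if, and only if, every finite term $d_j+x_j$ is less than $cx$, which means that $dx<cx$ or $dx=cx=-\infty$. In the first case $x$ is non-trivial. In the second case, if $Ax\leq Bx$, then $x$ is trivial by Assumption~\ref{ass-nondeg}.
\end{proof}

\section{A direct proof of the tropical Farkas lemma}\label{sec-farkas}

We first extract a strategy from an infeasible system.

\begin{lemma}\label{lem-select}
The set $E$ is infeasible if, and only if, $E^\sigma$ is infeasible for some strategy $\sigma$ for Player Min.
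\end{lemma}

\begin{proof}
The condition is sufficient because $E^\sigma\subseteq E$. For the converse, let $F\subseteq E$ be an infeasible set containing at least one arc leaving column node $j$. We claim that all these arcs but one can be deleted from $F$ so that it stays infeasible. Starting from $E$ and doing this for $j=1,\dots,n$ gives the required $E^\sigma$.

Suppose that the claim is false. Then, for each arc $e\in F$ leaving $j$, some non-trivial vector $y^e$ satisfies $e$ and all the arcs of $F$ which do not leave $j$. The entry $y^e_j$ is finite, for otherwise $y^e$ would be a solution of $F$. After adding a constant to each $y^e$, we may assume that $y^e_j=0$ for all $e$. Let $z:=\max_e y^e$, entry by entry. By~\eqref{e-mono}, $z$ satisfies each arc $e\in F$ leaving $j$, because $z_j=0=y^e_j$. It also satisfies each arc of $F$ leaving a node $k\neq j$, because $z_k=y^e_k$ for some $e$. Thus $z$ is a non-trivial solution of $F$, a contradiction.
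\end{proof}

Once a strategy is fixed, feasibility can be read on a single circuit.

\begin{lemma}\label{lem-circuit}
The set $E^\sigma$ is feasible if, and only if, $\sG^\sigma$ has a favorable circuit.
\end{lemma}

\begin{proof}
Let $x$ be a non-trivial solution of $E^\sigma$. At each row node $i$ such that $b_ix$ is finite, choose an arc $i\to\pi(i)$ with $b_ix=b_{i\pi(i)}+x_{\pi(i)}$. If $x_j$ is finite and $x$ satisfies the arc $j\to i$, then~\eqref{e-arc} shows that $b_ix$ and $x_{\pi(i)}$ are finite, and that
\begin{equation}\label{e-step}
x_j-x_{\pi(i)}\leq -a_{ij}+b_{i\pi(i)} \enspace ,\qquad\text{with strict inequality when } i=p+1 \enspace .
\end{equation}
Start at a column node where $x$ is finite, and follow $\sigma$ and $\pi$ until a node is repeated. Summing~\eqref{e-step} along the circuit so formed gives $0$ on the left and the weight of the circuit on the right. Hence this circuit is favorable.

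Conversely, let $j_1\to i_1\to j_2\to\cdots\to j_m\to i_m\to j_{m+1}=j_1$ be a favorable circuit of $\sG^\sigma$, where $i_t=\sigma(j_t)$. If it visits row node $p+1$, number it so that $i_m=p+1$. Put $w_t:=-a_{i_tj_t}+b_{i_tj_{t+1}}$, and define
\begin{equation}\label{e-vector}
x_{j_t}:=-(w_1+\dots+w_{t-1})\quad (t\in[m]),\qquad x_j:=-\infty\quad\text{for all other } j \enspace .
\end{equation}
Then $x_{j_1}=0$, and
\[
b_{i_t}x-(a_{i_tj_t}+x_{j_t})\;\geq\; w_t+x_{j_{t+1}}-x_{j_t}\;=\;
\begin{cases}
0&\text{if } t<m \enspace ,\\
w_1+\dots+w_m&\text{if } t=m \enspace .
\end{cases}
\]
The last sum is the weight of the circuit, so it is nonnegative, and positive if $i_m=p+1$. Thus $x$ satisfies the arcs $j_t\to i_t$. It satisfies the other arcs of $E^\sigma$ because they leave nodes where $x$ is $-\infty$.
\end{proof}

\begin{theorem}[Tropical Farkas lemma, {\cite[Theorem~18]{AGK11}}]\label{theo-farkas}
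Under Assumptions~\ref{ass-moves} and~\ref{ass-nondeg}, the following are equivalent:
\begin{enumerate}
\item[(i)] every $x\in\maxplus^n$ such that $Ax\leq Bx$ satisfies $cx\leq dx$;
\item[(ii)] Player Min has a strategy $\sigma$ for which all the circuits of $\sG^\sigma$ have nonpositive weight, and all those of weight zero visit row node $p+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-arcs}, (i) means that $E$ is infeasible. By Lemma~\ref{lem-select}, this is equivalent to the infeasibility of some $E^\sigma$. By Lemma~\ref{lem-circuit}, it is therefore equivalent to the absence of favorable circuits in some $\sG^\sigma$, which is (ii).
\end{proof}

\begin{example}
For $\alpha\in\R$, let us ask whether $x_1\leq x_2$ and $1+x_1\leq x_3$ imply $x_1\leq\max(x_2-1,x_3-\alpha)$. Player Min has a choice only at column node $1$. For each of the two strategies, $\sG^\sigma$ has a single circuit, and this circuit visits row node $3$. Its weight is $1$ if $\sigma(1)=1$, and $\alpha-1$ if $\sigma(1)=2$. When $\alpha\leq1$, the second strategy certifies the implication. When $\alpha>1$, both circuits are favorable, and~\eqref{e-vector} gives the vectors $(0,0,-\infty)$ and $(0,-\infty,1)$. Each of them violates one of the premises. However, they agree in the first entry, and their maximum $(0,0,1)$ is a counterexample.
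\end{example}

\section{Dual certificates and degenerate implications}\label{sec-compl}

The certificate of invalidity of~\cite[Corollary~20]{AGK11} now needs no further construction.

\begin{corollary}
Under Assumptions~\ref{ass-moves} and~\ref{ass-nondeg}, implication~\eqref{e-impl} fails if, and only if, there are a strategy $\pi$ for Player Max and a column node $j$ such that all the circuits of $\sG^\pi$ reachable from $j$ are favorable.
\end{corollary}

\begin{proof}
Let $x$ be a counterexample, and let $x_j$ be a finite entry. Define $\pi$ as in the proof of Lemma~\ref{lem-circuit}, and arbitrarily at the remaining row nodes. Since $x$ satisfies every arc of $E$, it is finite at all the column nodes reachable from $j$ in $\sG^\pi$, and~\eqref{e-step} holds for all the arcs leaving them. By summation, every circuit reachable from $j$ is favorable.

Conversely, let $\pi$ and $j$ be as stated. For any strategy $\sigma$, following $\sigma$ and $\pi$ from $j$ leads to a circuit of $\sG^\sigma$ which is also a circuit of $\sG^\pi$ reachable from $j$, and so is favorable. By Theorem~\ref{theo-farkas}, the implication fails.
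\end{proof}

In~\cite{AGK11}, Assumption~\ref{ass-nondeg} is enforced by modifying $d$, with the help of a bound on the extreme rays of a tropical cone. We can instead drop it, if we only test the circuits reachable from row node $p+1$. This should be compared with~\cite[Proposition~12]{AGK11} and with the optimality certificates of~\cite{GKS12}.

\begin{proposition}\label{prop-general}
Assume only that at least one arc leaves each column node. Then implication~\eqref{e-impl} holds if, and only if, Player Min has a strategy $\sigma$ such that no favorable circuit is reachable from row node $p+1$ in $\sG^\sigma$.
\end{proposition}

\begin{proof}
Call $x$ \emph{admissible} if $cx$ is finite. The proof of Lemma~\ref{lem-arcs} shows, without Assumption~\ref{ass-nondeg}, that the counterexamples are the admissible solutions of $E$. Shifts and maxima preserve admissibility, so the proof of Lemma~\ref{lem-select} applies with ``admissible'' in place of ``non-trivial''. It remains to show that $E^\sigma$ has an admissible solution if, and only if, a favorable circuit is reachable from $p+1$ in $\sG^\sigma$.

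Given an admissible solution $x$, start the walk in the proof of Lemma~\ref{lem-circuit} at a node $j$ such that $cx=c_j+x_j$. Since $p+1\to j$ is an arc, the favorable circuit obtained is reachable from $p+1$.

Conversely, let $C$ be a favorable circuit reachable from $p+1$, and let $x$ be the solution~\eqref{e-vector} associated with $C$. Take a path with the fewest arcs in $\sG^\sigma$ from $p+1$ to a column node of $C$, say
\[
p+1\to k_1\to\sigma(k_1)\to k_2\to\cdots\to k_s \enspace .
\]
The nodes $k_1,\dots,k_{s-1}$ are distinct and lie outside $C$, and $\sigma(k_t)\neq p+1$ for $t<s$. For $t=s-1,\dots,1$, raise $x_{k_t}$ from $-\infty$ to $-a_{\sigma(k_t)k_t}+b_{\sigma(k_t)k_{t+1}}+x_{k_{t+1}}$. The new vector satisfies the arcs $k_t\to\sigma(k_t)$, $t<s$, by construction, and the other arcs of $E^\sigma$ by~\eqref{e-mono}. It is admissible because $c_{k_1}$ and $x_{k_1}$ are finite.
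\end{proof}

\begin{remark}
All our constructions use only additions, subtractions and comparisons. If the finite entries of $A,B,c,d$ lie in a subgroup $H$ of $(\R,+)$, the proofs therefore remain valid for vectors with entries in $H\cup\{-\infty\}$. The circuit condition of Proposition~\ref{prop-general} does not involve $H$, and the hypothesis of that proposition can be met by adding the inequalities $x_j\leq x_j$. Hence an implication which holds over $H\cup\{-\infty\}$ also holds over $\maxplus$. This recovers~\cite[Proposition~9]{AGK11} without the tropical Minkowski theorem or the double description method.
\end{remark}

\end{document}
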